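# A short proof of the $p=2$ dichotomy for Riesz transforms on stratified Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mao, Wang and Zhang proved that the horizontal Riesz transform on every stratified Lie group is of weak type $(1,1)$ with constant $2$, and that no group-independent $L^p$ bound holds for $p>2$. We give short proofs of both statements. For the first, we define the good part of a function as its nearest point in the convex set of functions obeying the desired $L^1$ and $L^\infty$ bounds. One explicit competitor then bounds the exceptional set. No Lewy–Stampacchia estimate, penalized equation or limit of nonlinear problems is needed. For the second, we test a differential inequality on explicit functions in the plane. This also lowers the horizontal dimension of the counterexamples from $5$ to the least possible value, $2$.

## 1. Results and earlier work

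Let $\mathbb G$ be a stratified Lie group with Haar measure $|\cdot|$ and dilations $\delta_r$. Let $X_1,\dots,X_m$ be an orthonormal basis of the first layer, viewed as left-invariant vector fields. Put
$$
\nabla_H=(X_1,\dots,X_m),\qquad L=-\sum_j X_j^2,\qquad A=L^{1/2},\qquad R=\nabla_HA^{-1}.
$$
Functions may be real or complex.

**Theorem 1.** *The operator $R$ extends uniquely from $L^1\cap L^2$ to a continuous linear operator $L^1\to L^{1,\infty}$, and*
$$
\lambda\,|\{|Rf|>\lambda\}|\le 2\|f\|_1\qquad(f\in L^1(\mathbb G),\ \lambda>0).
$$
*Consequently $\|Rf\|_p\le C_p\|f\|_p$ for $1<p\le2$, with $C_p$ depending only on $p$.*

Let $N_p(\mathbb G)$ be the $L^p$ operator norm of $R$ on real functions. Let $\mathbb F_{m,s}$ be the free stratified group of step $s$ with generators $X_1,\dots,X_m$.

**Theorem 2.** *For every $m\ge2$ and $2<p<\infty$, we have $N_p(\mathbb F_{m,s})\to\infty$ as $s\to\infty$.*

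### What was known

For real functions, Theorem 1 is the main theorem of Mao, Wang and Zhang [MWZ, Theorem 1.1 and Corollary 1.3]. The Euclidean case, which answered a question of Stein, is due to Ouyang, Spector and Stockdale [OSS].

The idea of [OSS] is to write $f=g+Au$, where $|g|\le\lambda$, $\|g\|_1\le\|f\|_1$, and $u$ vanishes outside a set of measure $\|f\|_1/\lambda$. The theorem follows in a few lines, so the work lies in constructing the decomposition. Two methods have been used.

1. **The obstacle problem** [OSS, MWZ]. One minimizes an energy over nonnegative potentials $u$, using a Nash inequality for coercivity. One then studies the distribution $f-Au$.

2. **Regularization.** Chen, Jiang, Li and Li [CJLL] observed that one may replace $A$ by $A+\varepsilon$. They solve a family of penalized equations, prove uniform estimates and monotonicity, and pass to the limit. Their theorem covers all complete manifolds and a class of local Dirichlet spaces that includes stratified groups. Ouhabaz [O] treats complex data and $L^1$-contractive semigroups. Bañuelos, Hormozi and Volberg [BHV] trace the decomposition to Brézis and Strauss [BS]. They solve regularized equations by a fixed point argument and show that the solutions form a Cauchy family, an argument they describe as closely related to that of [O]. The constant $2$ for complex functions is contained in [BHV, §3.2].

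The regularization proofs are the simplest earlier proofs that I know.

For each $p>2$, [MWZ, Theorem 1.4] gives a sequence of groups of horizontal dimension $5$ with $N_p\to\infty$. That proof uses a singular Schrödinger operator from [S, D], Mosco convergence of Dirichlet forms, and a transference theorem from [RS].

### What is new

The statement of Theorem 1 is not new. The contribution is the proof of the decomposition, Proposition 4 below. We minimize over $g$ rather than $u$, and impose **both** bounds on $g$ as constraints. Three of the four required properties then hold by definition.

| Property | Obstacle problem | Regularization | This paper |
|---|---|---|---|
| $u\in D(A)$ and the equation | regularity argument | approximate solutions, then a limit | definition of $u$ |
| $L^\infty$ bound on $g$ | Lewy–Stampacchia estimate | weak limit | constraint |
| $L^1$ bound on $g$ | cutoffs at infinity | a priori estimate, then a weak limit | constraint |
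| size of $\{u\ne0\}$ | complementarity | strong convergence, then contact relation | one competitor |

Defining balayage by projection in an energy norm is classical in potential theory; see [GR] for partial balayage. The competitor is the one from the bathtub principle [LL, Theorem 1.14]. The new observation is that this competitor and one truncation give the support bound directly. The shift by $\varepsilon$ is taken from [CJLL], and the final deduction from [OSS].

Theorem 2 strengthens [MWZ, Theorem 1.4]. The single sequence $\mathbb F_{2,s}$ works for all $p>2$. Its horizontal dimension is the least possible, since $m=1$ forces $\mathbb G=\mathbb R$. We keep from [MWZ] the plan of approximating a singular potential by polynomials. We apply it to a differential inequality, so no convergence theory for operators is needed.

No result of the papers just discussed is used in the proofs. In particular, the auxiliary unshifted decomposition [MWZ, Theorem 1.2] is bypassed, not reproved.

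## 2. Standard facts

Write $\langle f,g\rangle=\operatorname{Re}\int f\bar g$, so that $L^2$ is a real Hilbert space. Put $\operatorname{sgn}z=z/|z|$ for $z\neq0$, and $\operatorname{sgn}0=0$.

The fields $X_j$ are skew-symmetric. As usual, $L$ is the self-adjoint operator associated with the closure of the form $\|\nabla_Hu\|_2^2$ on $C_c^\infty(\mathbb G)$. Thus $C_c^\infty$ is dense in $D(A)$ for the graph norm, and $\|Au\|_2=\|\nabla_Hu\|_2$.

If $Au=0$, then the $X_j$ and all their commutators annihilate $u$ as a distribution. So $u$ is constant, and hence zero because $|\mathbb G|=\infty$. Therefore $A$ is injective with dense range, and $R$ is the $L^2$ isometry determined by $RAu=\nabla_Hu$.

The heat operator $H_t=e^{-tL}$ is convolution with a probability density [F, Theorem 3.1]. It is therefore a contraction on every $L^p$, and this is all we use about its kernel. The spectral theorem gives
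$$
Au=\frac1{2\sqrt\pi}\int_0^\infty(u-H_tu)\,\frac{dt}{t^{3/2}}\qquad(u\in D(A)),\tag{1}
$$
as an improper integral in $L^2$.

Both parts of the next lemma are well known; part (a) goes back to Stampacchia.

**Lemma 3.** *Let $u\in D(A)$.*

*(a) $\nabla_Hu=0$ almost everywhere on $\{u=0\}$.*

*(b) If $c>0$ and $v=\min(|u|,c)\operatorname{sgn}u$, then $\langle v,Au\rangle\ge0$.*

*Proof.* (a) Taking real and imaginary parts, we may assume that $u$ is real. Fix $\theta\in C_c^\infty(\mathbb R)$ with $\theta'(0)=1$. For $\zeta\in C_c^\infty(\mathbb G)$,
$$
\int\theta'(nu)\,(X_ju)\,\zeta=-\frac1n\int\theta(nu)\,X_j\zeta .
$$
This is integration by parts when $u\in C_c^\infty$, and it extends to $D(A)$ by density. Letting $n\to\infty$ gives $\int_{\{u=0\}}(X_ju)\zeta=0$ for every $\zeta$.

(b) Let $w=u-v$. Then $|w|=(|u|-c)^+\le|u|^2/c$, so $w\in L^1$. Also $\langle v,w\rangle=c\|w\|_1$. Since $H_t$ contracts $L^2$ and $L^1$,
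$$
\langle v,H_tu\rangle=\langle v,H_tv\rangle+\langle v,H_tw\rangle\le\|v\|_2^2+c\|w\|_1=\langle v,u\rangle .
$$
Now apply (1). ∎

## 3. Proof of Theorem 1

**Proposition 4.** *Let $f\in L^1\cap L^2$ and $\lambda,\varepsilon>0$. There are $g\in L^2$ and $u\in D(A)$ such that*
$$
f=g+(A+\varepsilon)u,\qquad|g|\le\lambda,\qquad\|g\|_1\le\|f\|_1,\qquad\lambda\,|\{u\ne0\}|\le\|f\|_1 .
$$

*Proof.* We may assume that $M=\|f\|_1>0$. The set
$$
K=\{h\in L^2:\ |h|\le\lambda,\ \|h\|_1\le M\}
$$
is nonempty and convex. It is closed by Fatou's lemma, and bounded because $\|h\|_2^2\le\lambda M$. A continuous convex function attains its minimum on such a subset of a Hilbert space. So we may choose $g\in K$ minimizing
$$
h\mapsto\langle(A+\varepsilon)^{-1}(f-h),\,f-h\rangle .
$$
Put $u=(A+\varepsilon)^{-1}(f-g)\in D(A)$. Only the bound on $|\{u\ne0\}|$ remains to be proved. Differentiating along the segment from $g$ to $h$ gives
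$$
\langle u,h\rangle\le\langle u,g\rangle\qquad(h\in K).\tag{2}
$$

Suppose that $|\{u\ne0\}|>M/\lambda$. Then
$$
c=\inf\{t>0:\ |\{|u|>t\}|\le M/\lambda\}
$$
is positive. Since $u\in L^2$, it is finite, and $|\{|u|>c\}|\le M/\lambda\le|\{|u|\ge c\}|$. Haar measure has no atoms, so there is a set $E$ with
$$
\{|u|>c\}\subset E\subset\{|u|\ge c\},\qquad|E|=M/\lambda .
$$
Take $h=\lambda\mathbf 1_E\operatorname{sgn}u\in K$. Split $u=v+w$, with $v=\min(|u|,c)\operatorname{sgn}u$. Since $|v|=c$ on $E$ and $w=0$ off $E$,
$$
\langle v,f\rangle\le cM=\langle v,h\rangle,\qquad\langle w,g\rangle\le\lambda\|w\|_1=\langle w,h\rangle .
$$
Adding these and using (2), we get $\langle v,f\rangle+\langle w,g\rangle\le\langle u,g\rangle$. This says that $\langle v,f-g\rangle\le0$. But by Lemma 3(b),
$$
\langle v,f-g\rangle=\langle v,Au\rangle+\varepsilon\langle v,u\rangle\ge\varepsilon c^2|E|>0,
$$
a contradiction. ∎

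*Proof of Theorem 1.* Put $R_\varepsilon=\nabla_H(A+\varepsilon)^{-1}=RA(A+\varepsilon)^{-1}$. By the spectral theorem, $R_\varepsilon$ is an $L^2$ contraction and $R_\varepsilon\to R$ strongly as $\varepsilon\to0$.

Let $f\in L^1\cap L^2$, and take $g,u$ from Proposition 4. Then $R_\varepsilon f=R_\varepsilon g+\nabla_Hu$. By Lemma 3(a), $R_\varepsilon f=R_\varepsilon g$ almost everywhere on $\{u=0\}$. Hence
$$
\int\min(|R_\varepsilon f|,\lambda)^2\le\lambda^2|\{u\ne0\}|+\|g\|_2^2\le2\lambda\|f\|_1 .
$$
The map $F\mapsto\min(|F|,\lambda)$ is continuous on $L^2$. Letting $\varepsilon\to0$ therefore gives
$$
\lambda^2|\{|Rf|>\lambda\}|\le\int\min(|Rf|,\lambda)^2\le2\lambda\|f\|_1 .\tag{3}
$$

For $f\in L^1$, choose $f_n\in L^1\cap L^2$ tending to $f$ in $L^1$. By (3), the sequence $Rf_n$ is Cauchy in measure, and its limit $Rf$ does not depend on the choice of $f_n$. This extension is linear. It satisfies (3) by Fatou's lemma along an almost everywhere convergent subsequence. It is therefore continuous into $L^{1,\infty}$, and it is unique by density.

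The $L^p$ bounds follow by Marcinkiewicz interpolation between (3) and the $L^2$ isometry. ∎

**Remarks.**

1. Once the support bound is known, $\lambda\operatorname{sgn}u$ belongs to $K$. Then (2) forces $g=\lambda\operatorname{sgn}u$ on $\{u\ne0\}$. The earlier proofs establish this contact relation in order to bound the support. Here it is a by-product and is never used.

2. Proposition 4 holds on any $\sigma$-finite measure space, for any self-adjoint $L\ge0$ whose semigroup contracts $L^1$. If there are atoms, replace $\mathbf 1_E$ by $\mathbf 1_{\{|u|>c\}}+\kappa\mathbf 1_{\{|u|=c\}}$, with $\kappa\in[0,1]$ chosen to make its integral $M/\lambda$. So the same argument proves the theorem of [CJLL] on complete Riemannian manifolds.

## 4. Proof of Theorem 2

Fix $m\ge2$ and $2<p<\infty$. Suppose, for a contradiction, that $N_p(\mathbb F_{m,s})\le N<\infty$ for infinitely many $s$. In Steps 1 and 2, $\mathbb G=\mathbb F_{m,s}$ is any one of these groups. On complex functions we then have $\|Rf\|_p\le2N\|f\|_p$.

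### Step 1. A differential inequality on the group

Let $F\in C_c^\infty(\mathbb G)$. Since $F-H_tF=\int_0^tH_\sigma LF\,d\sigma$,
$$
\|F-H_tF\|_p\le\min\big(t\|LF\|_p,\ 2\|F\|_p\big).
$$
Splitting (1) at $t=1$ gives $\|AF\|_p\le2(\|F\|_p+\|LF\|_p)$. As $\nabla_HF=RAF$, it follows that
$$
\|X_1F\|_p\le4N\big(\|F\|_p+\|LF\|_p\big).\tag{4}
$$

### Step 2. Passing to the plane

Let $a=(a_1,a_2)$ be a smooth real vector field on $\mathbb R^2$. Put $D_j=\partial_j+ia_j$ and
$$
\Delta_a=D_1^2+D_2^2=\Delta+2i\,a\cdot\nabla+i\operatorname{div}a-|a|^2,\tag{5}
$$
where $\nabla=(\partial_1,\partial_2)$ and $\Delta=\partial_1^2+\partial_2^2$. We claim that
$$
\|D_1\varphi\|_p\le4N\big(\|\varphi\|_p+\|\Delta_a\varphi\|_p\big)\qquad(\varphi\in C_c^\infty(\mathbb R^2)).\tag{6}
$$

Fix $\varphi$. Both sides of (6) are continuous in $a$ for the $C^1$ norm on a closed square containing $\operatorname{supp}\varphi$, and polynomials are dense for that norm. So we may assume that $a_1,a_2$ are polynomials. Choose one of our values of $s$ larger than their degrees. We now use the standard transference argument (cf. [CW]).

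Let $\mathcal P$ be the space of real polynomials on $\mathbb R^2$ of degree less than $s$. The pairs $(P,\xi)\in\mathcal P\times\mathbb R^2$ form a Lie group under
$$
(P,\xi)(P',\xi')=(P+P'(\cdot+\xi),\ \xi+\xi').
$$
This group acts isometrically on $L^p(\mathbb R^2)$ by $\varphi\mapsto e^{iP}\varphi(\cdot+\xi)$. The action identifies its Lie algebra with the operators $\xi\cdot\nabla+iP$. A bracket of $k\ge2$ such operators has the form $iP$ with $\deg P\le s-k$. Hence the algebra is nilpotent of step at most $s$.

By freeness, the assignment $X_1\mapsto D_1$, $X_2\mapsto D_2$, and $X_j\mapsto0$ for $j>2$ extends to a Lie algebra homomorphism. Since $\mathbb G$ is simply connected, it integrates to a Lie group homomorphism. We obtain an isometric action $\pi$ of $\mathbb G$ on $L^p(\mathbb R^2)$.

Define $T\varphi(y,x)=(\pi(y)\varphi)(x)$, a smooth function on $\mathbb G\times\mathbb R^2$. Differentiating $\pi(y\exp tX_j)=\pi(y)\pi(\exp tX_j)$ gives
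$$
X_jT\varphi=TD_j\varphi\quad(j=1,2),\qquad X_jT\varphi=0\quad(j>2).
$$
In particular $LT\varphi=-T\Delta_a\varphi$. Since $\pi$ is isometric, for all $\eta\in C_c^\infty(\mathbb G)$ and $\psi\in C_c^\infty(\mathbb R^2)$ we have
$$
\|\eta\,T\psi\|_{L^p(\mathbb G\times\mathbb R^2)}=\|\eta\|_p\|\psi\|_p .
$$
Apply (4) to $F=\eta\,T\varphi(\cdot,x)$ and take $L^p$ norms in $x$. The Leibniz rule gives, for $\eta\ne0$,
$$
\|D_1\varphi\|_p\le4N\big(\|\varphi\|_p+\|\Delta_a\varphi\|_p\big)+C\,\frac{\|\nabla_H\eta\|_p+\|L\eta\|_p}{\|\eta\|_p},
$$
with $C$ independent of $\eta$. Replace $\eta$ by $\eta\circ\delta_\rho$ and let $\rho\to0$. The last term is $O(\rho+\rho^2)$, which proves (6).

### Step 3. Explicit functions violating (6)

We use a smoothed Aharonov–Bohm potential, a magnetic version of the example in [S, D]. Let $r=|x|$, $\alpha=1-2/p>0$ and $0<\tau\le1$. Define
$$
\psi_\tau=(\tau+r^4)^{\alpha/4},\qquad
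a=\frac{\sqrt{4\alpha\tau+\alpha^2r^4}}{\tau+r^4}\,(-x_2,x_1).
$$
Both are smooth on $\mathbb R^2$. From $r\,\partial_r\psi_\tau=\alpha r^4(\tau+r^4)^{\alpha/4-1}$ we compute
$$
\Delta\psi_\tau=\frac1r\,\partial_r(r\,\partial_r\psi_\tau)=\frac{r^2(4\alpha\tau+\alpha^2r^4)}{(\tau+r^4)^2}\,\psi_\tau=|a|^2\psi_\tau .
$$

Fix a real radial $\chi\in C_c^\infty(\mathbb R^2)$ equal to $1$ on the unit disc, and let $\varphi_\tau=\chi\psi_\tau$. The field $a$ is divergence free and tangent to the circles centred at $0$, while $\varphi_\tau$ is radial. So (5) gives
$$
\Delta_a\varphi_\tau=\Delta\varphi_\tau-|a|^2\varphi_\tau=2\nabla\chi\cdot\nabla\psi_\tau+\psi_\tau\Delta\chi .
$$
This function is supported in a fixed compact subset of $\{r\ge1\}$ and is bounded uniformly in $\tau$. The norms $\|\varphi_\tau\|_p$ are also bounded. Since $\varphi_\tau$ is real, $|\partial_1\varphi_\tau|\le|D_1\varphi_\tau|$. Hence (6) implies
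$$
\sup_{0<\tau\le1}\|\partial_1\varphi_\tau\|_p<\infty .
$$

On the other hand, $(\alpha-1)p=-2$. So for $0<r<1$,
$$
|\partial_1\varphi_\tau|^p\longrightarrow\big|\alpha x_1r^{\alpha-2}\big|^p=\alpha^p\,|x_1/r|^p\,r^{-2}\qquad(\tau\to0).
$$
The limit is not integrable on the unit disc. This contradicts Fatou's lemma and proves Theorem 2. ∎
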